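\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BY}{\mathbb{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nin}{\nu_{\rm in}}
\newcommand{\nout}{\nu_{\rm out}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\assume}[2]{\par\medskip\hangindent=0.7cm\hangafter=0
  \noindent{\bf (#1)}~#2\par\medskip}

\begin{document}

\title{On Rice's formula for multivariate processes\\
with jumps and irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
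\maketitle

\begin{abstract}
\noindent
Let $X$ be an $\R^d$-valued process that has a finite mean number of jumps and
otherwise follows integral curves of a Borel vector field. We prove Rice's formula
for its crossings of an arbitrary rectifiable hypersurface, with an exact correction
for the jumps that start or end on the surface. Stationarity, transversality and the
existence of a density are not assumed. The formula holds wherever the mean
occupation measure has finite upper density and the field has a Lebesgue point, and
neither restriction can be dropped. For a Lipschitz field and an absolutely continuous
occupation measure, it holds on the whole surface. We also treat drifts modulated by
a process in a general state space, and processes with infinitely many jumps.
\end{abstract}

\noindent
{\em Keywords:} Rice's formula, level crossings, piecewise deterministic process,
occupation measure, normal trace, random environment

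\vspace{0.1cm}
\noindent
2020 Mathematics Subject Classification: Primary 60G17; secondary 60G55, 60J76, 28A75.

\section{Introduction}

For a smooth stationary real process, Rice's formula \cite{Rice} expresses the mean
number of crossings of a level $u$ per unit time as
\[
\nu(u)=\BE\bigl(|X'_0|\,\big|\,X_0=u\bigr)\,p(u),
\]
where $p$ is the density of $X_0$. For almost every $u$, this identity holds in great
generality \cite{GH,Za}. It is harder to obtain at a prescribed level, and the known
results of that kind rest on continuity assumptions, see e.g.\ \cite{Ma}. The recent
theorem of Armentano, Aza\"is and Le\'on \cite{AAL} requires $C^1$ paths, a continuous
density, and continuity in $u$ of the conditional law of the whole path given $X_t=u$.

Now suppose that $X$ takes values in $\R^d$ and solves $X'_t=\mu(X_t)$ between jumps
of finite intensity. The counterpart of Rice's formula for the continuous crossings of
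a surface $S$ with unit normal $n$ is
\begin{align}\label{BL}
\nu_c(B)=\int_B|\la n(x),\mu(x)\ra|\,p(x)\,\cH^{d-1}(dx),\qquad B\subset S,
\end{align}
where $\cH^{d-1}$ is the Hausdorff measure. It is due to Borovkov and Last, who
considered univariate Markov processes in \cite{BL08} and stationary multivariate
processes in \cite{BL12}. In the latter paper $\mu$ and $S$ are of class $C^1$, the
field is nowhere tangent to $S$, the density is continuous near $S$ (or bounded and
continuous from one side along the flow), and the jumps to or from $S$ are restricted.
Stationarity was removed by Dalmao and Mordecki \cite{DM} for $d=1$, and by
Aza\"is and Genadot \cite{AG} for all $d$. The result of \cite{AG} also allows the
drift to depend on a mode with finitely many values. It keeps the smoothness,
transversality and continuity assumptions and excludes jumps to and from $S$.

We show that there is an exact formula which needs none of these assumptions. Take for
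$p$ the upper density of the mean occupation measure of $X$, a function that is defined
everywhere and does not depend on $S$. Then, for any Borel $\mu$ and any rectifiable
$S$, the right-hand side of \eqref{BL} is the mean number of visits to $B$, provided
that each endpoint of a continuous piece of the path is counted with weight $1/2$.
The only condition is that, at the points of $B$, the value $p(x)$ is finite and
$\mu(x)$ represents the nearby drift in the sense of Lebesgue points.

The proofs in \cite{BL12,AG} compare $S$ with neighbouring surfaces. Ours magnifies the
process around a typical point of $S$. There a conservation law gives the
{\em difference\/} of the intensities of departures to and arrivals from one side of $S$,
while an inequality bounds each of them. For a deterministic drift, one of the two
bounds is zero, and this determines both intensities. The conservation law is a form of
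the Gauss--Green formula for fields whose divergence is a measure. For normal traces
and blow-ups of such fields, see \cite{ACM}; for unbounded fields, see \cite{IS}; and
for the relation to crossings of the boundaries of suitably chosen domains, see
\cite{BB}. A normal trace describes only the net flux, whereas we have to count all
visits to a prescribed set, with no bound on the flux in a neighbourhood of that set.

Section~2 contains the results and their proofs. Besides the main theorem, these
include formulas for drifts that are discontinuous across $S$, for drifts modulated by
a process in a general state space (an extension proposed in \cite[Remark~2.9]{BL12}),
and for infinitely many jumps. Section~3 gives an application and shows by examples
that the remaining restrictions are needed.

\section{The main result}

We write $B_r(x)$ for an open ball, $|B|$ for the Lebesgue measure of $B$, and
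$c^+$, $c^-$ for the positive and negative parts of a number $c$. We put
$\cH:=\cH^{d-1}$ and $0\cdot\infty:=0$. On a surface, ``null'' and ``a.e.'' refer to
$\cH$. All sets denoted by $B$ are Borel. The probability space is complete, so that the
numbers of visits considered below are random variables by the projection theorem.

Let $X=\{X_t:0\le t\le1\}$ be a c\`adl\`ag process in $\R^d$, $d\ge1$. Our basic
assumptions are these.

\assume{A.1}{The number of jumps of $X$ has finite mean, and
$X_t-\sum_{s\le t}\Delta X_s$ is absolutely continuous on $[0,1]$.}

\assume{A.2}{There is a Borel function $\mu:\R^d\to\R^d$ such that, a.s.,
$X'_t=\mu(X_t)$ for almost all $t$.}

\assume{A.3}{The Borel set $S\subset\R^d$ is covered, up to a null set, by countably
many embedded $C^1$-hypersurfaces, and $n$ is a Borel field of unit normals to $S$.}

The equation in {\bf (A.2)} need not have unique solutions. The normal in {\bf (A.3)}
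is determined a.e.\ up to its sign. Put
\begin{align*}
\nin(B)&:=\BE\,\#\{t\in(0,1]:X_{t-}\in B\},\\
\nout(B)&:=\BE\,\#\{t\in[0,1):X_t\in B\},\\
\nu_c(B)&:=\BE\,\#\{t\in(0,1):X_{t-}=X_t\in B\}.
\end{align*}
We call $B$ {\em polar\/} if $\nin(B)=\nout(B)=0$. If $\pi_0$ denotes the intensity
measure of the pairs $(X_{t-},X_t)$ at the jump times in $(0,1)$, then
\begin{equation}\label{inout}
\begin{split}
\nin(B)&=\nu_c(B)+\pi_0(B\times\R^d)+\BP(X_{1-}\in B),\\
\nout(B)&=\nu_c(B)+\pi_0(\R^d\times B)+\BP(X_0\in B).
\end{split}
\end{equation}
As in \cite{BL12}, a {\em continuous crossing\/} of $S$ is a time $t$ with
$X_{t-}=X_t\in S$ that is isolated in $\{s:X_s\in S\}$.

The mean occupation measure and its upper density are
\[
\pi(B):=\int_0^1\BP(X_t\in B)\,dt,\qquad
p(x):=\limsup_{r\to0}\frac{\pi(B_r(x))}{|B_r(x)|}.
\]
If $\pi$ has a density that is continuous at $x$, then $p(x)$ is its value there.
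Finally, let
\[
L:=\Bigl\{x:\ p(x)<\infty,\quad
\int_{B_r(x)}|\mu(y)-\mu(x)|\,\pi(dy)=o(r^d)\ \text{ as }r\to0\Bigr\}.
\]

\begin{theorem}\label{tmain}
If\/ {\bf (A.1)}--{\bf (A.3)} hold, then
\begin{align}\label{rice}
\frac{\nin(B)+\nout(B)}2=\int_B|\la n(x),\mu(x)\ra|\,p(x)\,\cH(dx)
\end{align}
for all $B\subset S\cap L$. If $S$ is a $C^1$-hypersurface, then a.s.\ every
$t\in(0,1)$ with $X_{t-}=X_t\in S\cap L$ is a continuous crossing at which
$\la n,\mu\ra\ne0$ and $X$ passes from one side of $S$ to the other.
\end{theorem}

\begin{remark}\rm
For a stationary process, $\pi$ is the law of both $X_0$ and $X_{1-}$. It does not
charge $S\cap L$, a set of Lebesgue measure zero on which $p$ is finite. So
\eqref{rice} becomes
\[
\nu_c(B)=\int_B|\la n,\mu\ra|\,p\,d\cH
-\tfrac12\pi_0(B\times\R^d)-\tfrac12\pi_0(\R^d\times B).
\]
Time-dependent drifts and moving surfaces are covered by applying the theorem to
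$(t,X_t)$.
\end{remark}

For a continuous drift we can describe the exceptional set $S\setminus L$. Part (ii) of
the next theorem contains the setting of \cite{BL12}.

\begin{theorem}\label{twhole}
Let {\bf (A.1)}--{\bf (A.3)} hold, and let $U\supset S$ be open.

{\rm(i)} If $\mu$ is continuous in $U$, then $S\setminus L=S\cap\{p=\infty\}$, and
$\la n,\mu\ra=0$ a.e.\ on this set. Hence \eqref{rice} holds for all $B\subset S$ if
and only if $S\cap\{p=\infty\}$ is polar.

{\rm(ii)} If $\mu$ is locally Lipschitz and $\pi$ is absolutely continuous in $U$,
then $S\setminus L$ is polar, and Theorem~\ref{tmain} holds with $S$ in place of
$S\cap L$.
\end{theorem}

Theorem~\ref{tmain} will be derived from a one-sided version, which gives $\nin$ and
$\nout$ separately and lets the drift change abruptly on $S$. Put
\[
B_r^\pm(x):=\{y\in B_r(x):\pm\la y-x,n(x)\ra>0\},\qquad
p_\pm(x):=\limsup_{r\to0}\frac{\pi(B^\pm_r(x))}{|B^\pm_r(x)|}.
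\]

\begin{theorem}\label{tside}
Let {\bf (A.1)}--{\bf (A.3)} hold, and let $B\subset S$ be such that
$\int_{B_r(x)}(1+|\mu|)\,d\pi=O(r^d)$ as $r\to0$ for each $x\in B$. Suppose that there
are Borel functions $\mu_\pm:B\to\R^d$ with
\begin{align}\label{trace}
\int_{B_r^\pm(x)}|\mu(y)-\mu_\pm(x)|\,\pi(dy)=o(r^d)\quad\text{for a.e.\ }x\in B.
\end{align}
Then
\begin{align*}
\nin(B)&=\int_B\bigl(\la n,\mu_-\ra^+p_-+\la n,\mu_+\ra^-p_+\bigr)\,d\cH,\\
\nout(B)&=\int_B\bigl(\la n,\mu_-\ra^-p_-+\la n,\mu_+\ra^+p_+\bigr)\,d\cH.
\end{align*}
Moreover, $p_\pm(x)$ is a limit at a.e.\ $x\in B$ with $\la n(x),\mu_\pm(x)\ra\ne0$.
\end{theorem}

\begin{remark}\label{rside}\rm
The hypotheses hold for every $B\subset S$ if, near $S$, the measure $\pi$ has a locally
bounded density and $\mu$ is locally bounded and of locally bounded variation. Indeed,
such a function has one-sided Lebesgue limits a.e.\ on any rectifiable hypersurface
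\cite[Theorem~3.77]{AFP}.

If $X$ is stationary and both $\mu$ and the density are continuous near $S$, then
$\nin=\nout=|\la n,\mu\ra|\,p\,\cH$ on $S$. By \eqref{inout}, formula \eqref{BL} then
holds for all $B\subset S$ if and only if $\pi_0(S\times\R^d)=0$, and this is equivalent
to $\pi_0(\R^d\times S)=0$. The condition in the arXiv version of \cite{BL12} permits
jumps from $S$ to $S$. These must be excluded as well, see Example~\ref{ejump}.
\end{remark}

We turn to a drift that depends on a second process $Y$. For a real function $w$ on
$[0,1]$, let $N_\eps(w)$ be the largest number of non-overlapping intervals $[s,t]$
with $|w(t)-w(s)|\ge\eps$.

\assume{A.4}{$Y$ is a c\`adl\`ag process in a separable metric space $\BY$. There is
a class $\cF$ of bounded continuous functions, separating the finite signed measures on
$\BY$, such that $\BE N_\eps(h(Y))<\infty$ for all $h\in\cF$ and $\eps>0$.}

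\assume{A.5}{A.s., $X'_t=\mu(X_t,Y_t)$ for almost all $t$. For an open $U\supset S$ and
a probability measure $Q$, the measure $\int_0^1\BP((X_t,Y_t)\in\cdot)\,dt$ equals
$p(x|y)\,dx\,Q(dy)$ on $U\times\BY$. The functions $\mu(x,y)$ and $p(x|y)$ are Borel and
continuous in $x\in U$, and $\sup_{x\in K}(1+|\mu(x,y)|)p(x|y)$ is $Q$-integrable for
each compact $K\subset U$.}

\begin{theorem}\label{tenv}
Assume {\bf (A.1)} and {\bf (A.3)}--{\bf (A.5)}, and define $\nin$, $\nout$ with the pair
$(X,Y)$ in place of $X$. Then, for all $B\subset S\times\BY$,
\[
\nin(B)=\nout(B)=\int_B|\la n(x),\mu(x,y)\ra|\,p(x|y)\,\cH(dx)\,Q(dy).
\]
\end{theorem}

\begin{remark}\rm
For a stationary pair that does not jump from $S\times\BY$, this is the formula proposed
in \cite[Remark~2.9]{BL12}. By the upcrossing inequality, $\BE N_\eps(h(Y))<\infty$
whenever the bounded process $h(Y)$ is the sum of a martingale and a process of
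integrable variation. Thus {\bf (A.4)} holds for every Feller process, with $\cF$ the
domain of the generator. It also holds for diffusions with bounded coefficients, which
may depend on $X$. We do not claim that {\bf (A.4)} is necessary, but without the moment
condition in it the formula can fail even when $\BY$ has two points
(Example~\ref{edyadic}).
\end{remark}

Lastly, the number of jumps may be infinite if the small jumps carry little flux.

\assume{A.6}{$X_t=X_0+\int_0^t\mu(X_s)\,ds+\sum_{s\le t}\Delta X_s$, where the integral
and the sum converge absolutely. For each $\eps>0$, the number of jumps larger than
$\eps$ has finite mean. There are an open $U\supset S$ and numbers $\eta_\eps\to0$
$(\eps\to0)$ such that
\[
\BE\sum_{s:\,0<|\Delta X_s|\le\eps}\cH^1\bigl([X_{s-},X_s]\cap B\bigr)
\le\eta_\eps|B|,\qquad B\subset U,
\]
where $[x,y]$ is the segment from $x$ to $y$.}

\begin{theorem}\label{tinf}
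Assume {\bf (A.3)} and {\bf (A.6)}. If $\mu$ is continuous in $U$ and $\pi$ has a
continuous density there, then $\nin=\nout=|\la n,\mu\ra|\,p\,\cH$ on $S$.
\end{theorem}

All four theorems rest on a proposition about random curves, in which no differential
equation appears. An {\em arc system\/} is a random finite family of absolutely
continuous curves $\gamma:I_\gamma\to\R^d$, called arcs, where the $I_\gamma$ are
nondegenerate compact intervals and the number of arcs has finite mean. Under
{\bf (A.1)}, the pieces of $X$ between jumps, extended by continuity, form an arc
system. For any arc system put
\[
\Pi(\cdot):=\BE\sum_\gamma\int_{I_\gamma}\I\{(\gamma,\gamma')\in\cdot\}\,dt,\qquad
M(\cdot):=\sum_\gamma\int_{I_\gamma}\I\{\gamma\in\cdot\}(1+|\gamma'|)\,dt,
\]
and let
\[
m:=\BE M,\qquad G:=\{x:m(B_r(x))=O(r^d)\text{ as }r\to0\}.
\]
The measure $m$ need not be locally finite. We magnify measures around $x$ by setting
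$m^{x,r}(B):=r^{-d}m(x+rB)$, and likewise for $\pi$ and for the first variable of $\Pi$.

By a {\em graph\/} we mean a set $S=\{f=0\}$, where, in some orthonormal coordinates,
$f(y)=y_d-g(y_1,\ldots,y_{d-1})$ with $g\in C^1(\R^{d-1})$ and $|\nabla g|\le1$. For
$d=1$ this is a point. For a graph we put $n:=\nabla f/|\nabla f|$ and
\[
D:=\{f>0\},\qquad T_x:=\{z:\la z,n(x)\ra=0\},\qquad H_x:=\{z:\la z,n(x)\ra>0\}.
\]
A {\em visit\/} to a set is a pair $(\gamma,t)$ with $\gamma(t)$ in that set. A visit to
$S$ is an {\em arrival\/} if $\gamma$ lies in $D$ on some interval
$(t-\delta,t)\subset I_\gamma$, and a {\em departure\/} if it does so on some
$(t,t+\delta)\subset I_\gamma$. Let $\alpha(B)$ and $\beta(B)$ be the mean numbers of
arrivals and of departures at points of $B\subset S$.

\begin{proposition}\label{pkey}
The following holds for any arc system and any graph $S$.

{\rm(a)} Any given $\cH$-null subset of $G$ is a.s.\ not visited. A.s., each visit to
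$S\cap G$ is isolated among the visits of the same arc to $S$. On $S\cap G$, the
measures $\alpha$ and $\beta$ have finite densities $a$ and $b$ with respect to $\cH$.

{\rm(b)} For a.e.\ $x\in S\cap G$ one has $m^{x,r}(T_x\cap B_1(0))\to0$ and
\begin{align}\label{balance}
\lim_{r\to0}\int_{H_x\times\R^d}\la v,\nabla\varphi(z)\ra\,\Pi^{x,r}(dz,dv)
=(a(x)-b(x))\int_{T_x}\varphi\,d\cH,\quad\varphi\in C_c^1(\R^d).
\end{align}

{\rm(c)} For a.e.\ $x\in S\cap G$ the following is true. Let $j_+,j_-,\eta\ge0$ be such
that, for both signs and all nonnegative $\psi\in C_c(\R^d)$ with
$\int_{H_x}\psi\,dz=1$,
\begin{align}\label{jpm}
\limsup_{r\to0}\Bigl|\int_{H_x\times\R^d}\psi(z)\la n(x),v\ra^\pm\,\Pi^{x,r}(dz,dv)
-j_\pm\Bigr|\le\eta.
\end{align}
Then
\begin{align}\label{sandwich}
a(x)\le j_-+\eta,\qquad b(x)\le j_++\eta,\qquad |b(x)-a(x)-(j_+-j_-)|\le2\eta.
\end{align}
In particular, if $j_+j_-=0$, then $|a(x)-j_-|\le2\eta$ and $|b(x)-j_+|\le2\eta$.
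\end{proposition}

\noindent{\sc Proof.} The set $G$ is the union over integers $k\ge1$ of the sets
\[
G_k:=\{x:m(B_r(x))\le kr^d\text{ for all }r\le1/k\},
\]
which are closed by Fatou's lemma. So $S\cap G$ is a countable union of compact sets
$K\subset S\cap G_k$, and it suffices to work on one nonempty such set. Constants $C$
below may depend on $d$, $k$ and $K$.

\smallskip
{\em Step 1: counting visits.} If $t\in I_\gamma$ and $r\le|I_\gamma|/2$, then
\begin{align}\label{cost}
\int_{I_\gamma\cap[t-r,t+r]}\I\{\gamma(s)\in B_r(\gamma(t))\}(1+|\gamma'(s)|)\,ds\ge r.
\end{align}
Indeed, $I_\gamma$ contains one half of $[t-r,t+r]$, and on that half the arc either
stays in the ball or travels a distance at least $r$ inside it.

Let $Z\subset G_k$ be $\cH$-null and $\delta<1/(2k)$. Cover $Z$ by balls $B_{r_i}(x_i)$
with $x_i\in Z$, $r_i\le\delta$ and $\sum_ir_i^{d-1}\le\delta$. If an arc with
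$|I_\gamma|\ge2\delta$ visits $Z$, then $\sum_ir_i^{-1}M(B_{2r_i}(x_i))\ge1$ by
\eqref{cost}. This has probability at most $2^dk\delta$. Letting $\delta\to0$ proves the
first claim of (a).

Since $K$ lies in a graph, it is covered for small $r$ by $Cr^{1-d}$ balls of radius $r$
centred in $K$. Hence its $r$-neighbourhood $K^r$ satisfies $m(K^r)\le Cr$. By
\eqref{cost}, the number of visits to $K$ is at most
$\liminf_{l\to\infty}lM(K^{1/l})$, so it has finite mean by Fatou's lemma. Thus $\alpha$
and $\beta$ are finite and absolutely continuous on $K$.

\smallskip
{\em Step 2: separating $K$ from the rest of $S$.} Put
$S':=\{z\in S:0<\dist(z,K)<1/(2k)\}$. By the $5r$-covering lemma there are at most
countably many points $z_i\in S'$ such that, with $\rho_i:=\dist(z_i,K)$, the balls
$B_{\rho_i/20}(z_i)$ are disjoint and the balls $B_{\rho_i/4}(z_i)$ cover $S'$. (If
$d=1$, there are no such points.) Then
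\[
\sum_i\rho_i^{d-1}\le C\sum_i\cH(S\cap B_{\rho_i/20}(z_i))<\infty.
\]
Let $V_i:=B_{\rho_i/2}(z_i)$ and $W:=\sum_i\rho_i^{-1}\I_{V_i}$. Each $V_i$ misses $K$ and
lies in a ball of radius $2\rho_i<1/k$ centred in $K$. Therefore
\begin{align}\label{W}
W=0\text{ on }K,\qquad\int W\,dm\le2^dk\sum_i\rho_i^{d-1}<\infty.
\end{align}
Define
\[
\theta_i(y):=\min\{1,(4|y-z_i|/\rho_i-1)^+\},\qquad\theta:=\inf_i\theta_i,
\]
with $\theta:=1$ if there are no $z_i$. We have $\theta=0$ on $S'$, and $\theta=1$
outside $\bigcup_iV_i$, in particular on $K$. Each $\theta_i\circ\gamma$ is absolutely
continuous, and its derivative is bounded a.e.\ by
$4\rho_i^{-1}\I_{V_i}(\gamma)|\gamma'|$. Consequently
\begin{align}\label{theta}
|\theta(\gamma(t))-\theta(\gamma(s))|\le4\int_s^tW(\gamma)|\gamma'|\,du,\qquad s<t.
\end{align}
By \eqref{W}, a.s.\ $\theta\circ\gamma$ is absolutely continuous for every arc. So if
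$\gamma(t)\in K$, then $\gamma(s)\notin S\setminus K$ for all $s$ near $t$. As there are
finitely many visits to $K$, this completes the proof of (a).

\smallskip
{\em Step 3: choice of $x$.} We use the following density theorem
\cite[Theorem~2.56]{AFP}. If $\lambda$ is a finite measure and
$\limsup_{r\to0}r^{1-d}\lambda(B_r(x))\ge c>0$ on $B$, then
$\cH(B)\le C_d\lambda(B)/c$. Hence this upper limit is finite $\cH$-a.e., and it
vanishes $\cH$-a.e.\ on any set of $\lambda$-measure zero.

Let $\kappa$ be the intensity measure of the endpoints of the arcs, and put
$\lambda:=Wm+\I_{\R^d\setminus K}\,\kappa$. This measure is finite and $\lambda(K)=0$. So,
for a.e.\ $x\in K$,
\begin{align}\label{small}
\lambda(B_r(x))=o(r^{d-1}).
\end{align}
Call the components of $\{t\in\operatorname{int}I_\gamma:\gamma(t)\in D\}$
{\em excursions}. Let $a_l$ and $b_l$ be the densities obtained by counting only the
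arrivals and departures whose excursion has an image of diameter greater than $1/l$.
Then $a_l\uparrow a$ and $b_l\uparrow b$ a.e.\ on $K$. Fix $x\in K$ at which these
convergences and \eqref{small} hold, and which is a Lebesgue point, for $\cH$ on $S$, of
$\I_K$ and of its products with $a$, $b$ and all $a_l$, $b_l$. Almost every $x\in K$ has
these properties.

As $x$ is a density point of $K$ in $S$, we have $\dist(x+rz,K)=o(r)$ for each
$z\in T_x$. For $\eps\le1\le R$, the slab
$P_{R,\eps}:=\{z:|z|\le R,\ |\la z,n(x)\ra|\le\eps\}$ is covered by $C(R/\eps)^{d-1}$ balls
of radius $2\eps$ centred in $T_x$. For small $r$, their images under $z\mapsto x+rz$ lie
in balls of radius $3\eps r$ centred in $K$. Hence
\begin{align}\label{slab}
\limsup_{r\to0}m^{x,r}(P_{R,\eps})\le CR^{d-1}\eps.
\end{align}
This gives the first claim of (b). For small $r$, the sets $(D-x)/r$ and $H_x$ differ
within $B_R(0)$ only inside $P_{R,\eps}$. So \eqref{slab} also allows us to interchange
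these two sets in the limits below.

\smallskip
{\em Step 4: the conservation law.} Let $\varphi\in C_c^1(B_R(0))$ and
$\varphi_r(y):=\varphi((y-x)/r)$, where $Rr<1/(2k)$. The function
$F:=(\varphi_r\theta)\circ\gamma$ is absolutely continuous, and it vanishes when
$\gamma\in S\setminus K$. Integrate $F'$ over all excursions of all arcs. The nonzero
boundary terms come from arrivals at $K$, departures from $K$, and endpoints of arcs
that lie in $D$. Also
\[
F'=\la\gamma',\nabla\varphi_r(\gamma)\ra
-(1-\theta(\gamma))\la\gamma',\nabla\varphi_r(\gamma)\ra
+\varphi_r(\gamma)(\theta\circ\gamma)'.
\]
If $y\in B_{Rr}(x)$ and $\theta(y)<1$, then $y$ lies in some $V_i$, and
$\rho_i/2\le\dist(y,K)\le Rr$. Thus $(1-\theta)/r\le2RW$ on $B_{Rr}(x)$. In view of this
and \eqref{theta}, the last two terms of $F'$ are bounded by
$C_\varphi W(\gamma)|\gamma'|\I\{\gamma\in B_{Rr}(x)\}$. Taking expectations, we get
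\[
\Bigl|\int_{D\times\R^d}\la v,\nabla\varphi_r(y)\ra\,\Pi(dy,dv)
-\int_K\varphi_r\,(a-b)\,d\cH\Bigr|\le C_\varphi\lambda(B_{Rr}(x)).
\]
Multiply by $r^{1-d}$ and let $r\to0$. The choice of $x$ yields \eqref{balance}.

\smallskip
{\em Step 5: the inequalities.} Let in addition $\varphi\ge0$ and $2Rr<1/l$. On an
excursion of diameter greater than $1/l$, the function $\varphi_r\circ\gamma$ vanishes
somewhere. Its value at the right end is therefore at most the integral of
$((\varphi_r\circ\gamma)')^+$ over the excursion. Hence
\[
\int_K\varphi_r\,a_l\,d\cH\le\int_{D\times\R^d}\la v,\nabla\varphi_r(y)\ra^+\,\Pi(dy,dv).
\]
Multiplying by $r^{1-d}$, and letting first $r\to0$ and then $l\to\infty$, we obtain
\begin{align}\label{fatou}
a(x)\int_{T_x}\varphi\,d\cH\le
\liminf_{r\to0}\int_{H_x\times\R^d}\la v,\nabla\varphi(z)\ra^+\,\Pi^{x,r}(dz,dv).
\end{align}
The left ends give the same bound for $b(x)$, with the negative part on the right.

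Write $z=z'+sn(x)$ with $z'\in T_x$, and take $\varphi(z):=\zeta(z')\chi(s/\eps)$. Here
$\zeta\in C_c^1(T_x)$ is a probability density, and $\chi\in C_c^1((-1,1))$ is
nonnegative and nonincreasing on $[0,1)$, with $\chi(0)=1$. The function
$\psi(z):=\zeta(z')|\chi'(s/\eps)|/\eps$ has integral one over $H_x$. On $H_x$,
\[
\bigl|\la v,\nabla\varphi(z)\ra+\psi(z)\la n(x),v\ra\bigr|
\le\|\nabla\zeta\|_\infty|v|\,\I\{z\in P_{R,\eps}\},
\]
with $R$ independent of $\eps\le1$. By \eqref{slab} and \eqref{jpm}, relations
\eqref{balance}, \eqref{fatou} and the analogue of the latter for $b$ give
\eqref{sandwich} up to errors $O(\eps)$. Let $\eps\to0$. The last claim of (c) follows
from \eqref{sandwich} because $a,b\ge0$.\qed

\begin{remark}\rm
Step~1 is a variant of the occupation time argument used in \cite{AAL} to prove
Bulinskaya's lemma. Step~2 combines a Whitney covering with the idea, going back to
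Fuglede \cite{Fu}, that an integrable bound on a gradient gives absolute continuity
along almost every curve. This step is what makes information about $m$ at the points of
$K$ alone sufficient.
\end{remark}

The following reduction is used in all the remaining proofs. Every $C^1$-hypersurface
coincides locally with a graph. Under {\bf (A.3)}, therefore, $S$ is the disjoint union
of a null set and countably many Borel subsets of graphs, on each of which $n$ is the
normal of the graph. Inside $G$, the null set can be discarded by
Proposition~\ref{pkey}(a). The proposition applies to both sides of a graph, since we may
reverse the last coordinate. By part (a), the visits to $S\cap G$ that are not initial
points of arcs are precisely the arrivals from the two sides. Those that are not terminal
points are the departures to the two sides. For the arcs of $X$, these are the visits
counted by $\nin$ and $\nout$, respectively.

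\medskip
\noindent{\sc Proof of Theorem~\ref{tside}.} For the arcs of $X$ we have
$m=(1+|\mu|)\pi$, so that $B\subset G$. We may assume that $S$ is a graph. Fix $x\in B$
at which \eqref{trace} and parts (b), (c) of Proposition~\ref{pkey} hold, and put
$c:=\la n(x),\mu_+(x)\ra$. We claim that
\begin{align}\label{ab}
a(x)=c^-p_+(x),\qquad b(x)=c^+p_+(x).
\end{align}
By \eqref{trace}, we may replace $v$ with $\mu_+(x)$ in \eqref{balance} and \eqref{jpm}.
If $c=0$, then \eqref{jpm} holds with $j_\pm=\eta=0$, and \eqref{ab} follows.

Let $c\ne0$. The measures $\I_{H_x}\pi^{x,r}$ are locally bounded as $r\to0$. By
\eqref{balance}, any vague limit point $\omega$ satisfies
\[
\int\la\mu_+(x),\nabla\varphi\ra\,d\omega=(a(x)-b(x))\int_{T_x}\varphi\,d\cH,
\qquad\varphi\in C_c^1(\R^d).
\]
By the divergence theorem, so does $\omega_0(dz):=c^{-1}(b(x)-a(x))\I_{H_x}(z)\,dz$. Thus
$\omega-\omega_0$ is invariant under translations along $\mu_+(x)$. It vanishes on
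$-H_x$, and, since $c\ne0$, such translations carry any compact set into $-H_x$. Hence
$\omega=\omega_0$. It follows that $\I_{H_x}\pi^{x,r}\to\omega_0$ vaguely, that $p_+(x)$
is a limit, and that $\omega_0$ has density $p_+(x)$ on $H_x$. So \eqref{jpm} holds with
$j_\pm=c^\pm p_+(x)$ and $\eta=0$, and part (c) gives \eqref{ab}.

For the other side of $S$, we have \eqref{ab} with $-n$, $\mu_-$, $p_-$ in place of $n$,
$\mu_+$, $p_+$. Adding the contributions of the two sides completes the proof.\qed

\medskip
\noindent{\sc Proof of Theorem~\ref{tmain}.} On $S\cap L$, the hypotheses of
Theorem~\ref{tside} hold with $\mu_\pm=\mu$. Hence $\nin+\nout$ has the density
$|\la n,\mu\ra|(p_++p_-)$ there. At a.e.\ point with $\la n,\mu\ra\ne0$, both $p_+$ and
$p_-$ are limits, and the disc between the two half-balls has $\pi$-measure $o(r^d)$ by
Proposition~\ref{pkey}(b). So $p_++p_-=2p$ at these points, which proves \eqref{rice}.

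The last assertion is local, so let $S$ be a graph. The visits to $S\cap L$ are isolated
by Proposition~\ref{pkey}(a). By \eqref{ab} and its analogue for the other side, a.s.\
none of them occurs where $\la n,\mu\ra=0$. For the same reason, a.s.\ every departure is
to the side into which $\mu$ points, and every arrival is from the opposite side.\qed

\medskip
\noindent{\sc Proof of Theorem~\ref{twhole}.} (i) The description of $S\setminus L$ is
immediate from continuity. It remains to show that $p<\infty$ a.e.\ on a graph $S$ near
any of its points $x_0\in U$ with $\la n(x_0),\mu(x_0)\ra\ne0$. Reversing $n$ if
necessary, choose $\delta,c,C>0$ such that $\la\nabla f,\mu\ra\ge c$ and $|\mu|\le C$ on
$B_{2\delta}(x_0)$.

For an arc $\gamma$ of $X$, consider the components of
$\{t\in I_\gamma:\gamma(t)\in B_{2\delta}(x_0)\}$ on which $\gamma$ meets $B_\delta(x_0)$,
and call their closures {\em passages}. A passage is either the whole of $I_\gamma$ or
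lasts at least $\delta/C$. So the number of passages has finite mean. On each passage,
$f\circ\gamma$ increases at rate at least $c$. Mark the point of its image at which $|f|$
is smallest, and let $\lambda$ be the intensity measure of the marks. It is finite.

Let $x\in S\cap B_{\delta/2}(x_0)$ and $r<\delta/2$, so that $|f|\le2r$ on $B_r(x)$.
Suppose that a passage visits $B_r(x)$. Its times with $|f\circ\gamma|\le2r$ form an
interval of length at most $4r/c$, which contains the time of the mark. Therefore
\[
\pi(B_r(x))\le\frac{4r}c\,\lambda\bigl(B_{(1+4C/c)r}(x)\bigr).
\]
By the density theorem quoted in Step~3, this is $O(r^d)$ for a.e.\ $x$.

(ii) By (i), it suffices to show that null subsets of $U$ are polar, and that so is the
set of points of a graph that lie in $U$ and satisfy $\la n,\mu\ra=0$. Let $Z$ be a set of
either kind. We may assume that it lies in a ball $U_0\subset U$ on which $\mu$ is
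Lipschitz. Extend $\mu$ from $U_0$ to a Lipschitz field on $\R^d$, and let $q(x,t)$ be
its flow, which is locally Lipschitz. By uniqueness of integral curves, an arc visiting
$Z$ spends a positive time in $U_0\cap q(Z\times\R)$. Since $\pi$ is absolutely
continuous in $U_0$, it is enough to prove that $|q(Z\times\R)|=0$.

If $Z$ is null, this follows from $\cH^d(Z\times\R)=0$. In the other case put
$z(w):=(w,g(w))$ and $\Psi(w,t):=q(z(w),t)$. If $z(w)\in Z$, then $\mu(z(w))$ is tangent to
the graph, so it equals $z'(w)e$ for some $e\in\R^{d-1}$. Thus
$z(w+se)=q(z(w),s)+o(s)$, and
\[
\Psi(w+se,t-s)=\Psi(w,t)+o(s),\qquad s\to0.
\]
So the Jacobian of the locally Lipschitz map $\Psi$ vanishes at each point of
differentiability with $z(w)\in Z$. The area formula gives $|q(Z\times\R)|=0$.\qed

\medskip
\noindent{\sc Proof of Theorem~\ref{tenv}.} By {\bf (A.5)}, $U\subset G$ for the arcs of
$X$. It suffices to prove the formula on $K\times\BY$, where $K\subset U$ is a compact
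subset of a graph. Mark an arrival at time $t$ with $Y_{t-}$ and a departure with $Y_t$.
This gives finite intensity measures $\hat\alpha$, $\hat\beta$ on $K\times\BY$. Put
\[
\sigma(dx,dy):=\la n(x),\mu(x,y)\ra\,p(x|y)\,\cH(dx)\,Q(dy).
\]
We first show that $\hat\beta-\hat\alpha=\sigma$.

Fix $h\in\cF$. Let $a^h$ and $b^h$ be the densities of $\int h(y)\hat\alpha(\cdot,dy)$ and
$\int h(y)\hat\beta(\cdot,dy)$. The function
$J(x):=\int h(y)\mu(x,y)p(x|y)\,Q(dy)$ is continuous in $U$. For $\eps>0$ let
\[
\tau_0:=0,\qquad\tau_{i+1}:=\inf\{t>\tau_i:|h(Y_t)-h(Y_{\tau_i})|>\eps\}\wedge1,
\]
and put $Z_t:=\eps\lfloor h(Y_{\tau_i})/\eps\rfloor$ on $[\tau_i,\tau_{i+1})$. There are at
most $N_\eps(h(Y))+1$ nonempty such intervals. The process $Z$ takes values in a fixed
finite set, and $|Z-h(Y)|\le2\eps$. The same bound holds for the left limits.

Cut the arcs of $X$ at the times $\tau_i$. By {\bf (A.4)}, the pieces on which $Z=c$ form
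an arc system, whose characteristics we denote by $\Pi_c$, $a_c$, $b_c$. Each original
arrival belongs to the piece on its left, and each departure to the piece on its right.
So, a.e.\ on $K$,
\[
\Bigl|\sum_cc\,(a_c-b_c)-(a^h-b^h)\Bigr|\le2\eps(a+b).
\]
Also, for $\varphi\in C_c^1(B_R(0))$ and small $r$,
\begin{multline*}
\Bigl|\sum_cc\int_{H_x\times\R^d}\la v,\nabla\varphi(z)\ra\,\Pi_c^{x,r}(dz,dv)
-\int_{H_x}\la J(x+rz),\nabla\varphi(z)\ra\,dz\Bigr|\\
\le2\eps\|\nabla\varphi\|_\infty m^{x,r}(B_R(0)).
\end{multline*}
As $r\to0$, the integral involving $J$ tends to
$-\la J(x),n(x)\ra\int_{T_x}\varphi\,d\cH$, and $m^{x,r}(B_R(0))$ stays bounded. Apply
\eqref{balance} to each system, and let $\eps\to0$ along a sequence. We obtain
$b^h-a^h=\la J,n\ra$ a.e. Thus, for every $B\subset K$, the signed measures
$(\hat\beta-\hat\alpha)(B\times\cdot)$ and $\sigma(B\times\cdot)$ agree on $\cF$. Hence
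$\hat\beta-\hat\alpha=\sigma$.

The minimality of the Jordan decomposition now gives $\hat\beta\ge\sigma^+$ and
$\hat\alpha\ge\sigma^-$. On the other hand, by dominated convergence, \eqref{jpm} holds
with $\eta=0$ and $j_\pm=\int\la n(x),\mu(x,y)\ra^\pm p(x|y)\,Q(dy)$. By
\eqref{sandwich}, the total masses of $\hat\beta$ and $\hat\alpha$ do not exceed those of
$\sigma^+$ and $\sigma^-$. So $\hat\beta=\sigma^+$ and $\hat\alpha=\sigma^-$. For the other
side of the graph, $\sigma^+$ and $\sigma^-$ change places. Therefore
$\nin=\nout=|\sigma|$.\qed

\medskip
\noindent{\sc Proof of Theorem~\ref{tinf}.} Cut the path at the jumps larger than $\eps$.
At each other jump time $s\in(0,1)$, insert a time interval of length $|\Delta X_s|$
during which the segment $[X_{s-},X_s]$ is traversed at unit speed. By {\bf (A.6)}, this
produces an arc system. Its measure $\Pi$ is the sum of $\pi(dy)\delta_{\mu(y)}(dv)$ and
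a measure carried by $\{|v|=1\}$ whose first marginal has density at most $\eta_\eps$ in
$U$. Thus $U\subset G$, and we may work on the part of a graph that lies in $U$. There
\eqref{jpm} holds with $j_\pm=\la n,\mu\ra^\pm p$ and $\eta=\eta_\eps$. By
Proposition~\ref{pkey}(c), applied to both sides, the non-terminal visits have an
intensity measure with density within $4\eta_\eps$ of $|\la n,\mu\ra|p$.

These visits consist of those counted by $\nout$ and those made on the half-open
segments $[X_{s-},X_s)$. The segments with lengths in $(\delta,\eps]$ form an arc system
of their own, which satisfies \eqref{jpm} with $j_\pm=0$ and $\eta=\eta_\eps$. By
\eqref{sandwich} and monotone convergence as $\delta\to0$, the visits of the second kind
have density at most $2\eta_\eps$. So $\nout$ has a density within $6\eta_\eps$ of
$|\la n,\mu\ra|p$, and we let $\eps\to0$. For $\nin$, use the non-initial visits
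instead.\qed

\section{Examples}

The first example applies our results to a model from \cite{BL12}. The other four, all of
them stationary, show what happens when a hypothesis is omitted. By $A_t$ we denote the
stationary process on $[-1,1)$ that increases at unit speed and jumps to $-1$ on
reaching~$1$.

\begin{example}\rm
In the stress release network of \cite[Example~3.2]{BL12}, the drift $\mu$ is a constant
vector. Node $j$ fires at a rate such as $e^{\beta x_j}$, and this displaces the state by
an independent random vector. A warning is issued on the surface
$S=\{x:\sum_je^{\beta x_j}=u\}$. The normals to $S$ take all directions in the open
positive orthant. So if some nodes are loaded and others unloaded, which the model
allows, then $\mu$ is tangent to $S$ somewhere, and the transversality assumption of
\cite{BL12,AG} fails.

Suppose only that the process is stationary, with finite jump intensity and an
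absolutely continuous law. Both marginals of $\pi_0$ are then absolutely continuous and do
not charge $S$. By Theorem~\ref{twhole}(ii), formula \eqref{BL} holds on all of $S$, for
every threshold $u>0$.

One may instead let the jumps be those of a L\'evy process, relative to a filtration to
which $X$ is adapted, whose L\'evy measure $\Lambda$ satisfies
$\int(1\wedge|z|)\Lambda(dz)<\infty$. If the stationary density is bounded and
continuous, the compensation formula gives {\bf (A.6)} with
$\eta_\eps=\|p\|_\infty\int_{|z|\le\eps}|z|\Lambda(dz)$, and it shows that no jump starts
on $S$. So \eqref{BL} holds by Theorem~\ref{tinf}.
\end{example}

\begin{example}\label{ejump}\rm
Let $X_t=(A_t,\xi_t)$, where $\xi_t$ is constant except that it is replaced with an
independent standard normal variable whenever $A_t=0$. Take $S=\{x_1=0\}$. The drift
$(1,0)$ is normal to $S$, the density is continuous near $S$, and there are no jumps
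between $S$ and its complement. The hypotheses of Theorem~2.3 in the arXiv version of
\cite{BL12} are thus met. However, $\nu_c(S)=0$, while the right-hand side of \eqref{BL}
equals $1/2$ for $B=S$. The difference is $\pi_0(S\times S)=1/2$, in agreement with
\eqref{rice}.
\end{example}

\begin{example}\rm
Let $k\ge2$ be even, let $\xi$ be uniform on $[-1,1]$ and independent of $A$, and put
$X_t:=(A_t,\xi A_t^k)$. Then $\pi$ is absolutely continuous, and {\bf (A.2)} holds with
\[
\mu(x)=\bigl(1,\ k\operatorname{sgn}(x_2)\min\{|x_2|,x_1^k\}/x_1\bigr),\qquad
\mu(0,x_2)=(1,0).
\]
This field is locally Lipschitz in $x_1$, uniformly in $x_2$. A change of $x_2$ by $s$
changes it by at most $k\min\{|s|,2x_1^k\}/|x_1|\le2k|s|^{1-1/k}$. So it is locally
H\"older continuous of order $1-1/k$. It is normal to $S=\{x_1=0\}$, and yet $\nu_c$ on
$S$ is an atom of mass $1/2$ at the origin, where $p=\infty$. Hence the condition
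$p(x)<\infty$ cannot be removed from the definition of $L$. Nor can the Lipschitz
condition in Theorem~\ref{twhole}(ii) be replaced with a H\"older condition of any order
less than one.
\end{example}

\begin{example}\rm
Let $S=(-1,1)\times\{0\}$. Fill almost all of the square $(-1,1)^2$ with disjoint open
discs, each with a radius smaller than its distance from $S$. Inside each disc let $\mu$
generate the rotation about the centre at unit linear speed, and elsewhere let
$\mu=(0,1)$. With $X_0$ uniform on the square, $X$ is stationary and has smooth paths
that never meet $S$. But $|\la n,\mu\ra|p=1/4$ on $S$. So the Lebesgue point condition
cannot be removed from the definition of $L$ either. Replacing $|\la n,\mu\ra|$ with its
averages over small balls would not help, as these stay bounded away from zero.
\end{example}

\begin{example}\label{edyadic}\rm
Let $d=1$ and $S=\{0\}$. Let $X_0$ be uniform on $(-1/2,1/2)$, and let $I$ be that one of
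the intervals $\pm(2^{-k-1},2^{-k})$, $k\ge1$, which contains $X_0$.

First let $X$ increase at unit speed and jump from the right end of $I$ to its left end.
Then $\mu=p=1$ near $0$, but $0$ is polar. The number of jumps is within one of $1/|I|$,
so it has finite moments of all orders less than one. Thus the first moment in
{\bf (A.1)} cannot be replaced with a lower one. The bound in {\bf (A.6)} holds here with
$\eta_\eps=1$, so the requirement $\eta_\eps\to0$ cannot be relaxed to boundedness.

Next let $X$ move at unit speed, in a symmetric random initial direction independent of
$X_0$, and be reflected at the ends of $I$. Let $Y_t\in\{-1,1\}$ be its velocity. Now $X$
has no jumps, and {\bf (A.5)} holds near $0$ with $\mu(x,y)=y$ and $p(x|y)=1$. The number
of jumps of $Y$ has finite moments of all orders less than one. Again $0$ is polar, so
the first moment in {\bf (A.4)} cannot be replaced with a lower one.
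\end{example}

\end{document}
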